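\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Mye}{\mathrm{Mye}}
\newcommand{\Gate}{\mathrm{Gate}}
\newcommand{\Ladder}{\mathrm{Ladder}}

\title{Private Signaling Turns a Second-Price Auction into an Optimal Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ad platform runs a second-price auction with no reserve, and its only instrument is what it tells each bidder about the impression. Badanidiyuru, Bhawalkar and Xu showed that if the platform knows the bidders' valuations, private signals extract almost the full surplus in every equilibrium. They asked whether similar results hold when bidders have private types. We answer this question under a Bayesian version of their support assumption: impressions that are surely worthless to a bidder, and impressions that are surely of top value, occur with positive (arbitrarily small) probability.

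We first show that private signals can simulate any state-dependent reserve price in \emph{every} equilibrium, for arbitrary type distributions. The scheme is simple, and its running time does not depend on the number of states. When the privately informed bidders are symmetric and regular, it is $\eps$-optimal among all private schemes. If, in addition, some bidder's value is known in each state, it is $\eps$-optimal among \emph{all selling mechanisms}. We then prove a converse: when the state is nearly certain and at least three bidders have full-support values, no scheme does better than such a reserve, even in its best equilibrium.

Finally, we allow one costless report from each bidder before the signals are sent. With a house bidder present, signaling then attains the revenue of Myerson's auction in every equilibrium, for arbitrary independent finite type distributions.
\end{abstract}

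\section{Introduction}

Information in an ad auction is held on both sides. The platform sees the user, and each advertiser knows what a customer is worth to its own business. The platform is often tied to a simple auction format, but it is free to decide what each advertiser learns about the user. How much revenue can this freedom alone produce?

Badanidiyuru, Bhawalkar and Xu \cite{BBX} gave a striking answer for the case in which the platform knows all valuations. Under a support assumption, private signals let a second-price auction extract almost the full surplus, even in the worst equilibrium. They closed by asking about the more realistic \emph{Bayesian-valuation setting}, where bidders also have private types. How far can private signals outperform public ones there? Can they approach the surplus? Can the best scheme be computed?

There is good reason to expect negative answers. In the scheme of \cite{BBX}, a rare event persuades a losing bidder to bid just below the winner's value. This costs him nothing, because he is sure to lose. With private types, a high bid sometimes wins against truthful rivals and loses money, and a rare event cannot pay for a frequent loss. Truthful bidding therefore looks immune to this kind of manipulation.

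We show that it is not. Events of arbitrarily small probability can eliminate the truthful equilibrium and leave only the outcome of an optimal auction.

\subsection{Our Models and Results}

The state of nature specifies one feature for each bidder, and a bidder's value depends on his feature and his private type. We assume that the prior has full support, and that each bidder has one feature of value $0$ and one of value $1$, whatever his type (Assumption~\ref{as:main}). A scheme \emph{guarantees} revenue $R$ if it has an equilibrium and all of its equilibria earn at least $R$.

Our main result is that \emph{signals can simulate a reserve price} (Theorem~\ref{thm:sim}). In each state the auctioneer may choose a bidder and a level $r$. In every equilibrium that bidder bids at least $r$, rivals with values above $r$ bid truthfully, and rivals with values below $r$ withdraw. The types may be continuous, multi-dimensional and correlated.

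This yields optimal schemes (Theorem~\ref{thm:opt}). Suppose that in each state the bidders with private information have i.i.d.\ regular values, as when targeted advertisers share a value distribution and the others have known values. Then our scheme is $\eps$-optimal, even when compared with the best equilibrium of any other scheme. If each state has a bidder with a known value, no selling mechanism at all earns more than an additional $\eps$. For this class the three questions above are settled. Private signals can beat public ones by an unbounded factor, they leave the bidders exactly the information rents of an optimal auction, and the scheme is explicit.

We then show that the simulation is the most one can ask for in general (Theorem~\ref{thm:converse}). Suppose that one state has probability close to $1$, and that at least three bidders have full-support values in it. For arbitrary independent distributions, the optimal revenue of private signaling converges to that of the best simulated reserve. The limit is the same for the best and the worst equilibrium.

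In particular, signals alone cannot in general imitate the bidder-specific thresholds of Myerson's auction. One round of cheap talk removes this obstacle (Theorem~\ref{thm:reports}). Suppose that each bidder sends an unverifiable report that affects nothing but the signals. With a house bidder present, the second-price auction then guarantees Myerson's revenue in each state, up to $\eps$, for arbitrary independent finite type distributions.

\subsection{Additional Related Work}

Public signaling in second-price auctions was introduced in \cite{Emek,MS} and studied further in \cite{Cheng,BBX,Bacc}. Among results on private signals, the closest is the known-valuation theorem of \cite{BBX}. The idea of attaching a rare auxiliary event to a bidder's signal is theirs, and our Lemma~\ref{lem:probe} is a continuous version of it. Liu, Tang, Wang and Zhang \cite{Liu} recently obtained full surplus with independent signals under symmetric priors. Their bidders have no prior private information, and their guarantee concerns one selected equilibrium. Other work restricts attention to independent signals \cite{BHMSW} or to calibrated ones \cite{Du}, or lets the seller design the auction as well as the information \cite{Fu,DPT,CLW}. We know of no earlier optimality result for private signaling in the worst equilibrium of a second-price auction with privately informed bidders.

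Blume and Heidhues \cite{BH} characterized the equilibria of the second-price auction with independent private values and at least three bidders. Besides truthful bidding, there are equilibria in weakly dominated strategies in which one bidder never bids below some threshold, and the others bid zero below it. These are the outcomes we implement. What is new is that they can be made \emph{unique}. The last step of our converse is a version of their characterization.

Small perturbations are known to select equilibria through contagion \cite{Rub,CvD}, and to have large effects in common-value auctions \cite{Bik}. Information design for the worst equilibrium is studied in \cite{MPT,MOT}. Our contagion runs along the price axis, and needs no chain of signals. The use of a rare test to make truthful reports strictly optimal comes from virtual implementation \cite{AM}.

\section{Preliminaries}

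\subsection{The Model}

One item is sold to $n\ge2$ bidders by a second-price auction with no reserve. Bids lie in $[0,1]$, and ties are broken uniformly at random. The state $\theta=(\theta_1,\dots,\theta_n)\in\prod_i\Theta_i$ is drawn from a prior $\lambda$ and is observed only by the auctioneer. Each $\Theta_i$ is a finite set of \emph{features}. Bidder $i$ privately observes a type $t_i$, and the type profile is independent of $\theta$. His value is $v_i(\theta_i,t_i)\in[0,1]$. As in \cite{BBX}, an algorithm may sample from $\lambda$ and query $\lambda_\theta$. We count arithmetic operations and draws of uniform real numbers at unit cost.

\begin{assumption}\label{as:main}
The prior $\lambda$ has full support. Each $\Theta_i$ contains features $\bot$ and $\top$ such that $v_i(\bot,t_i)=0$ and $v_i(\top,t_i)=1$ for all $t_i$.
\end{assumption}

One may think of $\bot$ as an impression that the advertiser cannot use, and of $\top$ as one that is certain to pay off in full. Their probabilities may be as small as one likes. Full support and $\bot$ are the hypotheses of the known-valuation theorem of \cite{BBX}. There every bidder also has a known highest value, and $\top$ plays that role here. Our results use Assumption~\ref{as:main} throughout, except for the upper bounds, which do not need it.

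The two-feature re-targeting model of \cite{BBX} need not contain $\top$, and some such condition is unavoidable. Suppose that untargeted values are $0$, and that targeted values are independently $1$ with probability $q$ and $0$ otherwise. A bidder of the low type knows that his value is $0$, and bids $0$. Every scheme therefore earns at most $\binom n2q^2$, whereas a posted price earns order $q$ as $q\to0$.

\subsection{Signaling Schemes and Equilibria}

A \emph{private signaling scheme} maps $\theta$ randomly to a profile of signals, and each bidder sees only his own. The scheme is \emph{public} if all signals coincide. An \emph{equilibrium} is a Bayes Nash equilibrium, possibly mixed, in which a bidder bids his conditional expected value whenever this is a dominant strategy. This is the convention of \cite{BBX}; without it, there is always an equilibrium with zero revenue. A scheme \emph{guarantees} $R$ if an equilibrium exists and every equilibrium has expected revenue at least $R$. We require existence because it can fail in second-price auctions \cite{Jackson}.

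We repeatedly use one elementary fact. For a bidder of value $v$ and any rival bids, the payoff from bidding $b$ is nondecreasing in $b$ on $[0,v]$ and nonincreasing on $[v,1]$.

\section{Warm-up: Shaping Incentives with Rare States}

All our schemes announce the true state almost all the time. Occasionally one bidder receives a false announcement and faces a price set by an informed rival. We call this event a \emph{probe}. Probes add a small term of our choosing to each bidder's objective.

Let $i^+$ be the bidder after $i$ in cyclic order. For $\phi\in\Theta_i$ and $e\in\{\bot,\top\}$, let $\theta[i,\phi,e]$ be the state in which $i$ has feature $\phi$, bidder $i^+$ has feature $e$, and all others have $\bot$. Let $\lambda_0>0$ be the least probability of these $O(\sum_i|\Theta_i|)$ states.

\begin{algorithm}[ht]
\caption{Signaling with Probes}\label{alg:probe}
\begin{algorithmic}[1]
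\REQUIRE State $\theta$; parameters $\eps\in(0,\frac12)$ and $0<\mu\le\eps\lambda_0/n$; for each state $\theta'$ and bidder $i$, a density $\nu_i^{\theta'}$ on $\Theta_i\times[0,1]$ of total mass at most $\mu$.
\STATE With probability $1-\eps$, send the \emph{announcement} $\theta$ to everyone and stop.
\STATE Draw a uniform bidder $i$ and a decoy $\theta'\sim\lambda$. Draw $(\phi,x)$ from the sub-probability density $\nu_i^{\theta'}/\mu$, so that possibly nothing is drawn. Put $x_\top=x$ and $x_\bot=1-x$.
\STATE If a pair was drawn and $\theta=\theta[i,\phi,e]$ for some $e$, then with probability $(1-\eps)\,n\mu\,x_e/(\eps\lambda_\theta)$ send the announcement $\theta'$ to $i$, send $(i,\theta',\phi,x)$ to everyone else, and stop.
\STATE Otherwise reveal $\theta$ to everyone, marked as a \emph{disclosure}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:probe}
Under Algorithm~\ref{alg:probe}, truthful bidding is dominant at every signal other than an announcement. Given such bidding, a bidder $i$ who receives the announcement $\theta$ maximizes $u_i(b)+B_i(b)$. Here $u_i(b)$ is his expected payoff from the bid $b$, conditional on his type and on the announcement having come from Step 1, and
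\[
B_i(b)=\sum_{\phi\in\Theta_i}\int_0^b\big(v_i(\phi,t_i)-x\big)\,\nu_i^\theta(\phi,x)\,dx .
\]
\end{lemma}

\begin{proof}
Multiplying the probabilities in the algorithm, the probe $(i,\theta',\phi,x)$ occurs in state $\theta[i,\phi,e]$ with density $(1-\eps)\lambda_{\theta'}\,\nu_i^{\theta'}(\phi,x)\,x_e$. So in this probe, conditional on all signals and types, bidder $i^+$ has expected value $x$, and the remaining rivals of $i$ have value $0$. Truthful bidding is dominant for them, as it is for everyone after a disclosure. Thus $i$ has value $v_i(\phi,t_i)$ and faces the price $x$. The probe has total density $(1-\eps)\lambda_{\theta'}\nu_i^{\theta'}(\phi,x)$, while Step 1 announces $\theta'$ with probability $(1-\eps)\lambda_{\theta'}$. Neither depends on the types, and the formula follows.
\end{proof}

We call $u_i$ the \emph{main payoff} and $B_i$ the \emph{bonus}. Probes with $\phi=\top$ reward higher bids, probes with $\phi=\bot$ penalize them, and probes with $\phi=\theta_i$ reward bidding one's value.

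\section{Private Signaling in the Bayesian-Valuation Setting}

\subsection{Simulating a Reserve Price}

A \emph{reserve rule} for state $\theta$ is a triple $(d,a,r)$. It consists of a bidder $d$, called the \emph{backstop}, and numbers $0\le a\le r\le1$ such that $a\le v_d(\theta_d,t_d)$ for all $t_d$. Writing $v_i$ for the values at $\theta$, the \emph{target bids} of the rule are
\[
b_d=\max(r,v_d),\qquad\qquad b_i=\begin{cases}v_i&\text{if }v_i\ge r,\\ a&\text{if }v_i<r,\end{cases}\qquad(i\ne d).
\]
Let $R_\theta(d,a,r)$ be the expected second-highest target bid. The bidders other than $d$ face the reserve price $r$. If none of them meets it, the backstop takes the item at price $a$.

\begin{theorem}\label{thm:sim}
Let the types have any joint distribution, and let a reserve rule $(d_\theta,a_\theta,r_\theta)$ be given for each state. For every $\eps\in(0,\frac12)$ there is a private scheme that guarantees
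\[
\Ex_{\theta\sim\lambda}\big[R_\theta(d_\theta,a_\theta,r_\theta)\big]-3\eps .
\]
It can be implemented with one sample from $\lambda$, one evaluation of the rule, and $\mathrm{poly}(\sum_i|\Theta_i|)$ further operations.
\end{theorem}

\begin{example}\label{ex:main}
With probability $1-\delta$, bidders 1 and 2 have independent uniform values on $[0,1]$ and bidder 3 has value $0$. Every public scheme earns at most $\frac13+\delta$. The rule $(3,0,\frac12)$ earns $\frac5{12}$ in the likely state, which is the revenue of Myerson's auction there. By Theorem~\ref{thm:sim}, the auctioneer can guarantee $\frac5{12}(1-\delta)-3\eps$, however small $\delta$ is. If bidder 2 also has value $0$ in the likely state, public schemes earn at most $\delta$, while private schemes guarantee $\frac14(1-\delta)-3\eps$.
\end{example}

The proof is in Appendix~\ref{app:sim}; we sketch it for Example~\ref{ex:main}. Against truthful rivals, bidder 3 would lose a constant amount by bidding $\frac12$, and no bonus can repay that. So we never ask him to. His bonus increases slightly with his bid, up to $\frac12$. The bonus of each rival acts as a tiny entry cost, paid by types below $\frac12$ who bid their value instead of staying near $0$.

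Now suppose that bidder 3 surely bids at least $x$. A rival whose value is barely above $x$ can gain almost nothing, so he does not pay the entry cost. Rivals with higher values either stay out or bid their values. There is thus a gap just above $x$ in which no rival bids, and bidder 3 can move up into it for free. This drives out the next slice of types, and opens a new gap. The process stops only at $\frac12$, where we have made the entry cost vanish.

\begin{remark}
If all rules have $a=0$, the proof needs $\top$ for just two bidders. They serve as backstops and set the prices in the probes. The theorem therefore applies to the re-targeting model of \cite{BBX} with untargeted value $0$, once the market includes two bidders whose values are known and lie in $\{0,1\}$, with full support.
\end{remark}

\subsection{Optimal Schemes}

In this subsection the types are independent and uniform on $[0,1]$, and each $v_i(\phi,\cdot)$ is nondecreasing and absolutely continuous. In other words, a type is a quantile. The \emph{virtual value} is
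\[
\psi_i(\phi,t)=v_i(\phi,t)-(1-t)\,\partial_t v_i(\phi,t),
\]
and the instance is \emph{regular} if every $\psi_i(\phi,\cdot)$ is nondecreasing. Bidder $i$'s value is \emph{known} at $\theta$ if $v_i(\theta_i,\cdot)$ is constant. Let $\OPT$ be the supremum of revenue over all Bayesian incentive compatible, interim individually rational mechanisms. Such a mechanism may use $\theta$ freely, reveal or hide it, and keep the item.

\begin{theorem}\label{thm:opt}
Consider a regular instance and any $\eps>0$.
\begin{enumerate}
\item Suppose that in each state, all bidders whose values are not known share one strictly increasing value function. Then a scheme from Theorem~\ref{thm:sim} guarantees $\Ex[\max_i\psi_i]-\eps$, and no equilibrium of any scheme earns more than $\Ex[\max_i\psi_i]$. If each state has a bidder whose value is known, then $\Ex[\max_i\psi_i]=\OPT$.
\item With no symmetry assumption, such a scheme guarantees $(1-\frac1n)\,\OPT/2.63-\eps$.
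\end{enumerate}
\end{theorem}

The rule in part 1 is explicit. The backstop is the bidder with the highest known value, $a$ is that value, and $r$ is the value at which the common virtual value reaches $a$. The features may be arbitrarily correlated across bidders. When all values are known, part 1 extracts the full surplus up to $\eps$, which is the case of the theorem of \cite{BBX} in which the bidders' highest values coincide. The proof is in Appendix~\ref{app:opt}.

\subsection{A Matching Upper Bound}

Could a more elaborate scheme, with correlated private signals, give different bidders different reserves? The next theorem shows that it cannot, unless the state itself is substantially uncertain.

\begin{theorem}\label{thm:converse}
Let $F_1,\dots,F_n$ be distributions on $[0,1]$. Suppose that each has $0$ in its support, and that at least three have support $[0,1]$. Let $R^*$ be the supremum of the revenue of the rules $(d,0,r)$ when the values are drawn independently from these distributions. For every $\eps>0$ there is a $\delta>0$ with the following property. If the types are independent, and a state with value distributions $F_1,\dots,F_n$ has probability at least $1-\delta$, then every Bayes Nash equilibrium of every private scheme earns at most $R^*+\eps$.
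\end{theorem}

Together with Theorem~\ref{thm:sim}, this determines the limiting value of private signaling as $\delta\to0$. It is $R^*$, whether the auctioneer or an adversary selects the equilibrium, and no regularity or symmetry is needed. The proof, in Appendix~\ref{app:converse}, fixes a typical signal profile and passes to a limit. The limit is an ex post equilibrium, and its bids are bounded above by the target bids of some rule.

\section{Private Signaling with Reports}

We now let each bidder send a confidential report before the signals are drawn. Reports are free and unverifiable. The scheme may depend on them, but the allocation and the price are still determined by the second-price auction alone. An equilibrium now specifies both reports and bids.

A \emph{house bidder} is a bidder $h$ with $\Theta_h=\{\bot,\top\}$. Since our auction always sells, he absorbs the impressions that an optimal auction would keep. Let $\Mye(\theta)$ be the revenue of Myerson's optimal auction \cite{Myerson} when $\theta$ is common knowledge.

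\begin{theorem}\label{thm:reports}
Suppose that there is a house bidder, and that the types are independent, with arbitrary distributions on finite sets $T_i$. For every $\eps>0$ there is a scheme with one round of reports that guarantees $\Ex_\theta[\Mye(\theta)]-\eps$. It can be implemented with $\mathrm{poly}(\sum_i|\Theta_i|,\sum_i|T_i|)$ operations.
\end{theorem}

The scheme computes Myerson's winner and price from the reports, and announces them. One unraveling raises the house bidder to just below that price. A second raises the named winner to $1$, which drives out all other bidders, including those who value the item more than he does.

The difficulty is that the second unraveling needs the named winner to be willing to buy. If he may have exaggerated, the others have a reason to stay in, and this could in turn make exaggeration profitable. We break the circle by considering the exaggeration of highest rank in Myerson's order. Anyone who outranks it has not exaggerated, so it gains nothing in the main auction, and a rare test makes it strictly harmful. The full proof is in Appendix~\ref{app:reports}.

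\section{Conclusions and Future Work}

The power of private signaling survives private types. It supplies a reserve price in every equilibrium, which is all that an optimal auction needs in symmetric regular markets. With one round of reports it supplies the rest of Myerson's auction as well.

Several questions remain. We have not determined the optimal scheme without reports when bidders are asymmetric and the state is substantially uncertain. Nor have we determined it when Assumption~\ref{as:main} fails. With multi-dimensional types, a mechanism that hides the state can beat Myerson's auction run state by state, and we do not know whether signals and reports can match it in every equilibrium. Finally, our schemes, like that of \cite{BBX}, rely on bidders responding to very small incentives. It would be valuable to know what can be guaranteed against bidders who optimize only approximately.

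\appendix

\section{Proof of Theorem~\ref{thm:sim}}\label{app:sim}

Fix $\eps$ and $\mu$ as in Algorithm~\ref{alg:probe}, and put
\[
\ell=\mu\eps/8,\qquad s=\mu\ell/5 .
\]
We work at a single announcement $\theta$. Probabilities are conditional on its having come from Step 1, and $v$ denotes a bidder's value at $\theta$. His \emph{own} feature is $\theta_i$. Adding a constant to a bonus has no effect.

\subsection{Two Bonus Functions}

Let $0\le a\le1-2\eps$ and $r\ge a+\eps$, and put $c=a+\ell$. Then $c+\ell<r$ and $c+\ell\le1-\eps$.

\paragraph{The gate.} For $r\le2$, let $\beta=(r-c)^2/(c^2-a^2)$. The density $\Gate(a,r)$ is
\[
s\text{ on $\top$ for }x\in(0,a),\qquad s\beta\text{ on $\bot$ for }x\in(a,c),\qquad s\text{ on the own feature for }x\in(c,1).
\]
Since $\beta\ell=(r-c)^2/(c+a)\le4/\ell$, its mass is at most $s(1+4/\ell)\le\mu$. Normalize the bonus so that $B(a)=0$. Then $B<0$ on $[0,c]\setminus\{a\}$, and
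\begin{equation}\label{eq:gate}
B(b)=\frac s2\Big[(v-c)^2-(v-b)^2-(r-c)^2\Big]\qquad\text{for }b\ge c .
\end{equation}

\begin{lemma}\label{lem:gate}
\begin{enumerate}
\item If a bidder's bonus agrees with that of $\Gate(a,r)$ on $[0,z]$, then any best response in $(c,z)$ equals $v$.
\item The bonus of $\Gate(a,r)$ is maximized only at $v$ if $v>r$, only at $a$ if $v<r$, and exactly at $a$ and $r$ if $v=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar v$ be the point of $[c,z]$ nearest to $v$. On $[c,z]$, the point $\bar v$ maximizes the main payoff, and by \eqref{eq:gate} it uniquely maximizes the bonus. So a best response in $(c,z)$ equals $\bar v$, which is then interior and equal to $v$. For part 2, the maximum of \eqref{eq:gate} over $[c,1]$ is $\frac s2[(v-c)^2-(r-c)^2]$ if $v\ge c$, and is negative if $v<c$. Compare this with $B(a)=0$.
\end{proof}

\paragraph{The ladder.} For $r\le1$, the density $\Ladder(a,r)$ is the sum of
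\[
\tfrac\mu2\text{ on $\top$ for }x\in(0,r),\qquad \tfrac\mu{2\ell}\text{ on $\top$ for }x\in(c,c+\ell),\qquad \tfrac\mu2\text{ on the own feature for }x\in(r,1).
\]
Its mass is $\mu$. Its bonus is strictly increasing up to $\max(r,v)$ and strictly decreasing afterwards. Moreover,
\begin{equation}\label{eq:steep}
B(c+\ell)-B(c)\ \ge\ \tfrac\mu2(1-c-\ell)\ \ge\ \tfrac{\mu\eps}2\ =\ 4\ell .
\end{equation}

\subsection{Unraveling}

\begin{lemma}\label{lem:unravel}
Let $0<c_0<z\le1$. Suppose that, in some equilibrium, bidder $d$ bids above $c_0$ almost surely, and that his bonus is strictly increasing on $[c_0,z]$. Suppose that each other bidder $i$ either almost never bids in $(c_0,z)$, or has a bonus that agrees on $[0,z]$ with that of some $\Gate(a_i,r_i)$, where $c_i=a_i+\ell\le c_0$ and $r_i\ge z$. Then $d$ bids at least $z$ almost surely.
\end{lemma}

\begin{proof}
Let $x\ge c_0$ be the essential infimum of $d$'s bid, and suppose that $x<z$. Choose $y\in(x,z)$ so close to $x$ that
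\begin{equation}\label{eq:y}
y-x<\frac s2\Big[(r_i-c_i)^2-(y-c_i)^2\Big]
\end{equation}
for every bidder $i$ of the second kind. This is possible because the right side is continuous in $y$ and positive at $y=x$.

We claim that, almost surely, no rival of $d$ bids in $(c_0,y]$. Suppose that a bidder $i$ of the second kind does. By Lemma~\ref{lem:gate} he is bidding his value, so $c_i<v\le y$. He faces a price of at least $x$, so his main payoff is at most $y-x$. By \eqref{eq:gate} and \eqref{eq:y}, his bonus is less than $-(y-x)$. His objective is therefore negative. Bidding $a_i$ instead surely loses to $d$ and has bonus $0$, which is strictly better. This proves the claim.

By the definition of $x$, bidder $d$ bids in $(c_0,y)$ with positive probability. By the claim, raising such a bid to $y$ changes neither whether he wins nor what he pays. It strictly increases his bonus, a contradiction.
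\end{proof}

\begin{lemma}\label{lem:ladder}
Suppose that $d$ has the density $\Ladder(a,r)$, and that his value $v_d$ is always at least $a$. Suppose that the bonus of each other bidder $i$ agrees on $[0,r]$ with that of $\Gate(a,r_i)$ for some $r_i\ge r$. Then in every equilibrium $d$ bids $\max(r,v_d)$ almost surely.
\end{lemma}

\begin{proof}
Raising a bid $b\le c$ to $c+\ell$ lowers $d$'s main payoff by at most $\max(0,c+\ell-v_d)\le2\ell$. By \eqref{eq:steep}, it raises his bonus by at least $4\ell$. So $d$ bids above $c$. Lemma~\ref{lem:unravel}, with $c_0=c$ and $z=r$, shows that he bids at least $r$. On $[r,1]$, the bid $\max(r,v_d)$ maximizes his main payoff and uniquely maximizes his bonus.
\end{proof}

\subsection{The Scheme}

Take $\mu=\eps\lambda_0/n$. Given the rule $(d,\hat a,\hat r)$ for state $\theta$, put
\[
a=\max(\hat a-2\eps,0),\qquad r=\max(\hat r-\eps,\eps).
\]
Then $a\le1-2\eps$ and $a+\eps\le r\le1-\eps$. Run Algorithm~\ref{alg:probe} with $\Ladder(a,r)$ for $d$ and $\Gate(a,r)$ for everyone else. These densities are piecewise constant with at most four pieces, so the running time is as claimed.

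\paragraph{All equilibria.} By Lemma~\ref{lem:ladder}, bidder $d$ bids $\max(r,v_d)$. Consider any other bidder. If $v>r$, the bid $v$ maximizes his main payoff and uniquely maximizes his bonus, so he bids $v$. If $v\le r$, his main payoff is at most $0$, and bidding $a$ attains $0$. By Lemma~\ref{lem:gate} he bids $a$, or possibly $r$ when $v=r$.

Every bid is therefore at least its target minus $2\eps$. This is clear for $d$, for a rival with $v<\hat r$, and for a rival with $v>r$. In the remaining case $\hat r\le v\le r$, we have $r=\eps$, so the target $v$ is at most $\eps$. The second-highest bid is monotone in the bids, and Step 1 has probability $1-\eps$. Hence the revenue is at least $\Ex_\theta[R_\theta]-3\eps$.

\paragraph{Existence.} Let $d$ bid $\max(r,v_d)$, and let every other bidder bid $v$ if $v>r$ and $a$ otherwise. At all other signals let bidders be truthful. We have just seen that the rivals of $d$ are best responding. The bid of $d$ maximizes his bonus. It also maximizes his main payoff. This is clear if $v_d\ge r$. If $a\le v_d<r$, every rival bid is either $a$ or above $r$, so bidding $r$ earns the same as bidding $v_d$.

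It remains to check the convention on dominant strategies. Each bid at an announcement is the unique best response, so it coincides with the dominant bid if there is one. The only exception is a rival with $v=r$, whose other best response is $r$. That bid is not dominant: it is worse than $0$ if his rivals bid truthfully in his $\bot$-probes and bid $1$ everywhere else. \qed

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

\paragraph{Upper bound.} We use Myerson's envelope argument \cite{Myerson}. Fix an equilibrium of any mechanism, or of any signaling scheme. Let $U(t)$ be the best expected utility available to bidder $i$ with type $t$. Let $X_\phi(t)$ be the probability that $\theta_i=\phi$ and $i$ wins, given $t_i=t$. Since $t_i$ is independent of the state and of the other types, any type $t'$ can copy the play of $t$. Hence, for almost every $t$ and all $t'$,
\[
U(t')\ge U(t)+\sum_\phi X_\phi(t)\big(v_i(\phi,t')-v_i(\phi,t)\big).
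\]
Also $|U(t)-U(t')|\le\sum_\phi|v_i(\phi,t)-v_i(\phi,t')|$, so $U$ is absolutely continuous. It follows that $U'(t)=\sum_\phi X_\phi(t)\,\partial_tv_i(\phi,t)$ almost everywhere, and $\Ex[U]=U(0)+\Ex[(1-t)U'(t)]$. The expected payment of $i$ therefore equals
\begin{equation}\label{eq:env}
\Ex\big[\psi_i\cdot\mathbf 1\{i\text{ wins}\}\big]-U(0),\qquad\text{where }U(0)\ge0 .
\end{equation}
Thus $\OPT\le\Ex[\max(0,\max_i\psi_i)]$. The second-price auction always sells, so every equilibrium of every scheme earns at most $\Ex[\max_i\psi_i]$.

\paragraph{Part 1.} Fix $\theta$. Call the bidders whose values are not known \emph{informed}, and let $g$ and $\psi$ be their common value and virtual value functions. If all bidders are informed, use any rule $(d,0,0)$. Its target bids are truthful, and by \eqref{eq:env} it earns $\Ex[\max_i\psi(t_i)]$.

Otherwise let $a$ be the highest known value, and let $d$ be a bidder who has it. If there are no informed bidders, or if $\psi<a$ almost everywhere, let $r=1$. Otherwise let $r=g(t^*)$, where $t^*=\inf\{t:\psi(t)\ge a\}$. Since $g\ge\psi$ and $g$ is continuous, $r\ge a$.

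Under the rule $(d,a,r)$, the informed bidders face a second-price auction with reserve $r$. Up to a null event, one of them wins exactly when the largest of their virtual values is at least $a$. Their lowest types get utility $0$, so by \eqref{eq:env} their expected payments equal the expectation of that virtual value on this event. On the complementary event $d$ pays $a$. A known value equals its virtual value, so $R_\theta(d,a,r)=\Ex[\max_i\psi_i\mid\theta]$.

Theorem~\ref{thm:sim}, applied with a smaller $\eps$, gives the guarantee. If every state has a known value, then $\max_i\psi_i\ge0$ always. The upper bound on $\OPT$ is then $\Ex[\max_i\psi_i]$, and our schemes approach it.

\paragraph{Part 2.} At a fixed state, $\Ex[\max(0,\max_i\psi_i)\mid\theta]$ is the revenue of Myerson's auction. Jin, Lu, Qi, Tang and Xiao \cite{Jin} proved that, for independent regular values, this revenue is at most $C^*\approx2.6202$ times $\sup_r r\Pr[\max_iv_i\ge r]$. Choose $r$ for which the ratio is at most $2.63$. The rule $(d,0,r)$ earns at least $r\Pr[\max_{i\ne d}v_i\ge r]$. The average of this bound over $d$ is at least $(1-\frac1n)\,r\Pr[\max_iv_i\ge r]$. Take the best $d$ and apply Theorem~\ref{thm:sim}. \qed

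\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}

Suppose that the theorem fails for some $\eps$. Then there are instances, schemes and equilibria with $\delta\to0$ and revenue above $R^*+\eps$. Call the likely state $\theta^\circ$.

\paragraph{Passing to a limit.} Define a bidder's \emph{regret} at $\theta^\circ$ as the ex post payoff of a truthful bid minus his actual payoff. It is nonnegative. A bidder could always bid his value at $\theta^\circ$, which would cost him at most $2\delta$ in the other states. So the expected total regret at $\theta^\circ$ is at most $2n\delta/(1-\delta)$. By Markov's inequality, for small $\delta$ there is a signal profile such that, conditional on it and on $\theta^\circ$, the expected total regret is at most $\sqrt\delta$ and the revenue is at least $R^*+\eps/2$.

Under this conditioning the pairs $(v_i,b_i)$ are independent, with $v_i\sim F_i$. Pass to a subsequence along which their laws converge weakly, and let $S_i\subseteq[0,1]^2$ be the support of the $i$th limit. It is compact and projects onto the support of $F_i$. The second-highest bid is continuous, so its expectation in the limit is at least $R^*+\eps/2$.

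Write $b_{[1]}\ge b_{[2]}$ for the two highest bids, and $x^+=\max(x,0)$. The total regret is at least
\[
Q=\min_{w:\,b_w=b_{[1]}}\Big[(b_{[2]}-v_w)^++\sum_{i\ne w}(v_i-b_{[1]})^+\Big].
\]
The function $Q$ is nonnegative and lower semicontinuous. Hence its expectation in the limit is $0$, and the open set $\{Q>0\}$ misses the support $\prod_iS_i$. That is:
\begin{quote}
$(*)$ In every profile from $\prod_iS_i$, some highest bidder has value at least $b_{[2]}$, and all the other bidders have values at most $b_{[1]}$.
\end{quote}

Let $r$ be the largest of the bidders' minimum bids in the sets $S_i$, and let $d$ be a bidder whose minimum bid is $r$. We show that all bids are at most the target bids of $(d,0,r)$. The limiting revenue is then at most $R^*$, a contradiction. The argument is in the spirit of \cite{BH}.

\paragraph{Every $(v,b)\in S_i$ has $b\le\max(v,r)$.} Suppose not, and let $I=(\max(v,r),b)$. In the profiles below, bidders who are not mentioned make their minimum bids, which are at most $r$.

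No other bidder has a bid in $I$, since $i$ would beat it and pay more than $v$. Fix $y\in I$. Two bidders of value $y$ cannot both bid above $y$, since the winner would pay more than $y$. They cannot both bid below $y$, since a loser would have a value above the highest bid.

Now choose a point of value $y$ for each of three full-support bidders. At least one of them bids exactly $y$. He must be $i$, so $(y,y)\in S_i$. Neither of the other two bids $y$, so one of them, say $j$, bids above $y$, and hence at least $b$. The same argument gives $(y',y')\in S_i$ for any $y'\in(y,b)$. Against this bid, $j$ wins and pays $y'>y$, contradicting $(*)$.

\paragraph{If $i\ne d$, $(v,b)\in S_i$ and $v<r$, then $b=0$.} By the previous step, $b\le r$, all points of value $0$ have bids at most $r$, and $(0,r)\in S_d$. Consider the profile in which $i$ is at $(v,b)$, bidder $d$ is at $(0,r)$, and all others have value $0$. The highest bidder given by $(*)$ cannot be $i$, who would pay $r>v$. So he has value $0$, which forces $b\le b_{[2]}=0$. \qed

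\section{Proof of Theorem~\ref{thm:reports}}\label{app:reports}

Let $V_i(\phi)$ be the set of values that $v_i(\phi,t_i)$ takes with positive probability. Let $\gamma$ be the least gap between distinct elements of $\{0,1\}\cup\bigcup_{i,\phi}V_i(\phi)$. We may assume that $\eps<\gamma/2$, and we prove the guarantee $\Ex_\theta[\Mye(\theta)]-4\eps$. Each bidder $i\ne h$ reports a value $m_i(\phi)\in V_i(\phi)$ for every $\phi\in\Theta_i$.

We use the standard form of Myerson's auction for finite supports \cite{Myerson,Elkind}. Rank all triples $(i,\phi,v)$ with $i\ne h$ and $v\in V_i(\phi)$ by ironed virtual value. Break ties first by bidder, then by feature, and then in favor of the larger $v$. The rank is increasing in $v$. In a state with $\theta_h=\bot$, the bidder with the highest-ranked triple wins if its ironed virtual value is positive. He pays his \emph{threshold} $p$, the least element of $V_i(\theta_i)$ with which he would still win. Under truthful reports this auction earns $\Mye(\theta)$. An ironed virtual value is at most the corresponding value, so $p\ge\gamma$. If $\theta_h=\top$, then $\Mye(\theta)=1$.

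The scheme sets aside an $\eps$ share of the probability of each state for tests. On the remaining share it runs Algorithm~\ref{alg:probe}.

\subsection{Tests}

Let $N=\sum_i|\Theta_i|$. For each $i\ne h$ and $\phi\in\Theta_i$ there is a publicly identified test, which has probability $\eps\lambda_0/N$. In it, bidder $i$ has feature $\phi$, $\bot$ or $\top$, with probability $\frac13$ each. Independently, $i^+$ has $\top$ with probability $\frac9{10}$ and $\bot$ otherwise. All others have $\bot$. The tests together use at most $\eps\lambda_0$ of the probability of any such state. The unused part of the $\eps$ share is disclosed.

Write $m=m_i(\phi)$ and $v=v_i(\phi,t_i)$. The auctioneer publishes $m$, together with a random bit that depends only on $m$ and the feature of $i^+$. The bit is $0$ with probability $(1+m)/20$, and conditional on this, $i^+$ has $\top$ with probability $(1+m)/6$. This is feasible because $(1+m)/20\le\frac1{10}$. When the bit is $1$, the expected value of $i^+$ exceeds $\frac9{10}$.

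Truthful bidding is dominant in a test, and $i$ has expected value $(1+v)/3\in[\frac13,\frac23]$. He profits only when the bit is $0$, so his expected payoff in the test is the quadratic score
\[
\frac{1+m}{20}\Big(\frac{1+v}3-\frac{1+m}6\Big)=\frac{(1+v)^2-(m-v)^2}{120}.
\]
No other bidder's report affects this test. Correcting one false coordinate of a report therefore raises the bidder's total payoff from tests by at least
\[
\sigma=\frac{\eps\lambda_0\gamma^2}{120N}.
\]

\subsection{Announcements}

We run Algorithm~\ref{alg:probe} with $\mu=\sigma/(5n)$. An announcement now consists of the state and of the winner and threshold computed from the reports. In a probe, the announcement is computed in the same way from the decoy state. For each report profile, the probes attached to an announcement have the same probability relative to it as before. So Lemma~\ref{lem:probe} and the lemmas of Appendix~\ref{app:sim} continue to hold, with a bidder's own report treated as part of his type. The densities are as follows.

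\begin{itemize}
\item[(a)] If $\theta_h=\top$, only the state is announced. We use the densities of Appendix~\ref{app:sim} for the rule $(h,1,1)$.
\item[(b)] If $\theta_h=\bot$ and there is no winner, $h$ gets $\Ladder(0,1)$ and everyone else gets $\Gate(0,2)$.
\item[(c)] If $\theta_h=\bot$ and $w$ wins with threshold $p$, let $f=p-\eps\ge\eps$. Bidder $h$ gets $\Ladder(0,f)$. Bidder $w$ gets $\Gate(0,f)$ for $x<f$, and density $s$ on $\top$ for $x>f$. Everyone else gets $\Gate(0,2)$.
\end{itemize}

Call an announcement of kind (c) \emph{clean} if, conditional on it, the true value of $w$ is at least $p$ almost surely.

\begin{lemma}\label{lem:clean}
Fix an equilibrium and an announcement that has positive probability in it. In case (b), $h$ bids $1$. In case (c), $h$ bids $f$, and if the announcement is clean, $w$ bids $1$.
\end{lemma}

\begin{proof}
The statements about $h$ follow from Lemma~\ref{lem:ladder}. Suppose that the announcement is clean, so that the value $v$ of $w$ exceeds $f$. His bonus is at most $0$ on $[0,\ell]$ and strictly increasing on $[\ell,1]$. By \eqref{eq:gate}, it equals $s(f-\ell)(v-f)>0$ at $f$. So bidding $v$ is strictly better than any bid $b\le f$, and he bids above $f$. Now apply Lemma~\ref{lem:unravel} with $d=w$, $c_0=f$ and $z=1$.
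\end{proof}

\subsection{Reports Are Truthful in Every Equilibrium}

Split a bidder's expected payoff into three parts: the tests, the announcements made in Step 1, and the rest. The probes have total probability at most $n\mu$, and the probability of a disclosure depends on the reports only through the mass that the probes remove. So the third part is within $2n\mu$ of a quantity that depends neither on his report nor on his bids at announcements. A deviation changes it by at most $4n\mu<\sigma$.

Suppose that some type of bidder $i$ reports, with positive probability, $m_i(\phi)=m$ when his true value $v$ is different. Consider the deviation that corrects this coordinate and bids truthfully at every announcement. It gains at least $\sigma$ in the tests. To reach a contradiction, it suffices to show that it loses nothing in Step 1.

Fix the state and the types and reports of the other bidders. If the correction leaves the announcement unchanged, then the rival bids are unchanged, and truthful bidding is at least as good as the original bid. If it changes the announcement, truthful bidding earns at least $0$. So it suffices to prove the following.
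\begin{quote}
$(\dagger)$ Whenever the correction changes the announcement, the original payoff of $i$ is at most $0$.
\end{quote}
A change can occur only if $\theta_i=\phi$ and $\theta_h=\bot$. If the original announcement is of kind (b), then $h$ bids $1$ and $(\dagger)$ holds. We may therefore assume that it is of kind (c).

\paragraph{No report is too high.} Among all false reports with $m>v$ that are made with positive probability, choose one whose triple $(i,\phi,m)$ has the highest rank.

Suppose that the original announcement names $i$, with threshold $p$. The correction changes it only if $v<p$. Then $v\le p-\gamma<f$, and $h$ bids $f$, so $i$ earns at most $0$.

Suppose that it names $w\ne i$, with threshold $p$. Then $(w,\theta_w,p)$ outranks $(i,\phi,m)$. Every report of $w$ that produces this announcement is at least $p$, so it also outranks $(i,\phi,m)$. By our choice, no such report exceeds the true value. The announcement is therefore clean, $w$ bids $1$, and $i$ earns at most $0$.

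This proves $(\dagger)$. So no report is too high, and all announcements of kind (c) that occur are clean.

\paragraph{No report is too low.} Let $m<v$. If the original announcement names $i$, the correction does not change it. If it names someone else, that bidder bids $1$. Again $(\dagger)$ holds.

\subsection{Revenue and Existence}

In every equilibrium the reports are truthful. By Lemma~\ref{lem:clean}, the price after an announcement of kind (c) is at least $p-\eps$. After one of kind (a) it is at least $1-2\eps$, by Appendix~\ref{app:sim}. Step 1 has overall probability $(1-\eps)^2$, so the revenue is at least $\Ex_\theta[\Mye(\theta)]-4\eps$.

For existence, let the reports be truthful, and let the bids be truthful at all signals other than announcements. In case (a), use the bids of Appendix~\ref{app:sim}. In case (b), $h$ bids $1$ and the others bid $0$. In case (c), $w$ bids $1$, $h$ bids $f$, and the others bid $0$. In cases (b) and (c), each of these bids maximizes the bidder's main payoff and uniquely maximizes his bonus. So each is the unique best response, and the convention on dominant strategies is respected.

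Finally, a false report cannot increase a bidder's payoff in Step 1. It has no effect in case (a). In the other cases, a bidder who is not named faces a bid of $1$. A bidder who is named with threshold $p$ faces the price $p-\eps$. This is profitable only if his value is at least $p$, and then the truthful report produces the same announcement. A false report loses at least $\sigma$ in the tests and gains less than $\sigma$ elsewhere, so the profile is an equilibrium.

Computing the ironed virtual values, the winner and the threshold takes polynomially many operations, as does drawing the test or the probe. \qed

\end{document}
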